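\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ind}{\operatorname{ind}}

\title{Tamed capacities of rational manifolds:\\ tropical domains and their minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Ning proved that the tamed capacities $f_k$ of $\CP^2\#n\overline{\CP}^2$ are tropical polynomials over the reduced $c_1$-positive symplectic cone. We determine all the regions with this property: every $f_k$ is tropical on a set of symplectic classes if and only if the set lies in a rational polyhedral subcone of the closed symplectic cone. It suffices to test a single $k>(n-9)/8$, and this threshold is sharp. Over the $c_1$-positive cone we then write the polynomial down. Its monomials are the reduced classes of index $2k$ with positive Chern number. This list is finite, does not depend on $n$, and has no redundant term once $n\geq 2k+6$. The number of monomials has order $k^{n(n+1)/(2n+4)}$ for fixed $n\geq2$, and equals $\exp((\gamma+o(1))k^{1/3})$ with an explicit constant $\gamma$ when $n/k^{1/3}\to\infty$.
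\end{abstract}

\tableofcontents

\section{Introduction}

The $k$-th algebraic capacity of a smooth polarized surface $Y$, defined in \cite{Wor}, is the least degree of a nef integral divisor $D$ with $D^2-K_Y\cdot D\geq 2k$. These numbers obstruct symplectic embeddings into rational surfaces \cite{CW}. In \cite{LN}, Li and Ning extended the definition to symplectic $4$-manifolds with a tamed almost complex structure, obtaining the {\bf tamed capacities} $f_k$, $k\geq1$. On the rational manifold $X_n=\CP^2\#n\overline{\CP}^2$, with canonical class $K=-3H+E_1+\cdots+E_n$, they showed that
\begin{equation}\label{eq:def}
f_k(\omega)=\inf_{A\in U_k}\omega\cdot A,\qquad U_k:=\{A\in H_2(X_n;\ZZ)\,|\,A\cdot H>0,\ \ind(A)\geq 2k\},
\end{equation}
where $\ind(A)=A^2-K\cdot A$. Thus $f_k$ is a function on the cone $\cC$ of classes of symplectic forms with canonical class $K$. We extend it to the closure $\overline{\cC}$ by the same formula.

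We say that $f_k$ is {\bf tropical} on $S\subseteq\overline{\cC}$ if there is a finite set $T\subset U_k$ with $f_k(\omega)=\min_{A\in T}\omega\cdot A$ for all $\omega\in S$. The least size of such a {\bf set of minimizers} is denoted by $m_k(S)$.

Write $(a;b_1,\dots,b_n)$ for $aH-\sum b_iE_i$, with exponents denoting repeated entries, and put $c_1(A)=-K\cdot A$. A real class is {\bf reduced} if $b_1\geq b_2\geq\cdots\geq0$ and $a\geq b_1+b_2+b_3$, where missing entries count as zero. Let $\cP\subset\cC$ be the cone of reduced symplectic classes, and let $\cP^{c_1>0}$ be its part where $c_1(\omega)>0$. The main theorem of \cite{LN} says that each $f_k$ is tropical on $\cP^{c_1>0}$, and on all of $\cC$ if $n\leq8$. Its proof gives a bound on the minimizers which depends on $n$ and $k$, and \cite[remark 4.9]{LN} asks how many are really needed.

Our first result replaces the $c_1$-positive condition by a necessary and sufficient one. A {\bf rational polyhedral cone} is a convex cone spanned by finitely many integral classes.

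\begin{theorem}[=Propositions \ref{prop:dickson}+\ref{prop:converse}+\ref{prop:threshold}]\label{thm:A}
For any subset $S\subseteq\overline{\cC}$, the following are equivalent.
\begin{enumerate}
\item $f_k$ is tropical on $S$ for every $k$.
\item $f_k$ is tropical on $S$ for some $k$ with $8k>n-9$.
\item $S$ is contained in a rational polyhedral cone $\Pi\subseteq\overline{\cC}$.
\end{enumerate}
For every $k$ with $8k\leq n-9$, there is a set $S$ on which $f_k$ is tropical but which violates (3).
\end{theorem}

The closure of $\cP^{c_1>0}$ is one cone as in (3). The theorem also shows, for every $k$, that $f_k$ is tropical on $\cP$ exactly when $n\leq9$, and on $\cC$ exactly when $n\leq8$ (corollary \ref{cor:cones}). Below the threshold there is still an exact criterion for regions cut out by linear inequalities.

\begin{theorem}[=Proposition \ref{prop:smallk}]\label{thm:B}
Let $n,k$ be arbitrary. Let $S$ be cut out of $\overline{\cP}$ by finitely many inequalities $\omega\cdot v\geq0$ with $v$ integral, and suppose that $S$ contains a class with $\omega^2>0$ and $c_1(\omega)>0$. Then $f_k$ is tropical on $S$ if and only if $\{\omega\in S\,|\,2f_k(\omega)\geq K\cdot\omega\}$ is a rational polyhedral cone.
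\end{theorem}

Next we return to the $c_1$-positive cone and identify the polynomial. Allowing any finite number of entries, define
\[\cM_k:=\{A\text{ integral and reduced}\,|\,\ind(A)=2k,\ c_1(A)>0\}.\]
The {\bf length} $\ell(A)$ is the number of non-zero $b_i$. When we pair $A$ with a class on $X_n$, the entries beyond $b_n$ are ignored.

\begin{theorem}[=Propositions \ref{prop:reduce}+\ref{prop:bounds}+\ref{prop:essential}]\label{thm:C}
For all $n$, $k$ and $\omega\in\cP^{c_1>0}$,
\[f_k(\omega)=\min_{A\in\cM_k}\omega\cdot A.\]
Every $A\in\cM_k$ satisfies $A\cdot H\leq 3k$ and $\ell(A)\leq 2k+6$, and both bounds are attained for every $k$. Every $A\in\cM_k$ with $\ell(A)\leq n$ belongs to every set of minimizers on $\cP^{c_1>0}$. In particular, for $n\geq2k+6$ the set $\cM_k$ is the unique minimal set of minimizers.
\end{theorem}

The first three lists are
\begin{align*}
\cM_1=\{&(1;1),\ (3;1^8)\},\\
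\cM_2=\{&(1;0),\ (2;2),\ (3;1^7),\ (4;2,1^9),\ (6;2^8,1)\},\\
\cM_3=\{&(2;1^2),\ (3;3),\ (3;1^6),\ (4;2,1^8),\ (4;1^{11}),\ (5;3,1^{11}),\\
&(6;2^8),\ (6;2^7,1^3),\ (9;3^8,2)\}.
\end{align*}

Finally we answer the question about the number $m(n,k):=m_k(\cP^{c_1>0})$. Put
\[\phi(\lambda):=-\int_0^{1/2}\log\big(1-e^{-\lambda x(1-x)}\big)\,dx,\qquad \gamma:=\frac32\Big(4\max_{\lambda>0}\lambda\phi(\lambda)^2\Big)^{1/3}.\]

\begin{theorem}[=Propositions \ref{prop:fixedn}+\ref{prop:largen}+\ref{prop:uniform}]\label{thm:D}
Let $k\to\infty$.
\begin{enumerate}
\item For fixed $n\geq2$ we have $m(n,k)\asymp k^{\frac{n(n+1)}{2(n+2)}}$. The same holds for $m_k(\Pi)$, for any rational polyhedral cone $\Pi\subseteq\overline{\cC}$ with non-empty interior.
\item If $n/k^{1/3}\to\infty$, then $\log m(n,k)\sim\gamma k^{1/3}$.
\item Uniformly in $n\geq1$, we have $\log m(n,k)\asymp\nu\log(2+k/\nu^3)$, where $\nu=\min\{n,k^{1/3}\}$.
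\end{enumerate}
\end{theorem}

The proofs use only \eqref{eq:def} and the known description of the symplectic cone; the rest is arithmetic of the intersection form. Section \ref{section:comparison} compares the results and methods with earlier work and says what remains open.

\section{Capacities on the closed symplectic cone}

\subsection{Cones and blowups}

We identify homology with cohomology. Write $\Lambda=\Lambda_n$ for $H_2(X_n;\ZZ)$, and write $K_n$ for $K$ when $n$ varies. Let
\[\cL:=\{v\in\Lambda\otimes\RR\,|\,v^2\geq0,\ v\cdot H\geq0\}\]
be the closed forward cone. A non-zero class of square zero is called {\bf null}. For non-zero $v,v'\in\cL$ we have $v\cdot v'\geq\sqrt{v^2v'^2}$, with equality only when they are proportional. Null rays are extremal in $\cL$, so a rational polyhedral cone in $\cL$ contains only finitely many of them, all rational.

We use the following known facts.
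\begin{itemize}
\item (\cite[proposition 1.1, theorem 1.2]{LN}) Formula \eqref{eq:def} holds on $\cC$, and each $A\in U_k$ pairs positively with $\cC$. Hence $f_k\geq0$ on $\overline{\cC}$.
\item (\cite{LL}) Let $\cE$ be the set of classes of symplectic exceptional spheres. They satisfy $E^2=K\cdot E=-1$ and $E\cdot H\geq0$. The cone $\cC$ consists of the $\omega\in\cL$ with $\omega^2>0$ and $\omega\cdot E>0$ for all $E\in\cE$. Hence $\overline{\cC}=\{\omega\in\cL\,|\,\omega\cdot E\geq0\text{ for all }E\in\cE\}$.
\item (see \cite[section 4.1]{LN}) The cone $\cP$ consists of the reduced classes $(x_0;x_1,\dots,x_n)$ with $x_n>0$ and positive square, with $x_1+x_2<x_0$ required if $n=2$. Hence $\overline{\cP}$ is the set of reduced classes in $\cL$.
\end{itemize}

For a reduced class $A=(a;b_1,b_2,\dots)$ put
\[\beta=b_3,\qquad p_1=b_1-\beta,\qquad p_2=b_2-\beta,\qquad s=a-b_1-b_2-b_3.\]
Expanding $A^2-\beta c_1(A)$ gives
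\begin{equation}\label{eq:identity}
A^2=\beta c_1(A)+as+p_1(a-b_1)+p_2(a-b_2)+\sum_{i\geq4}b_i(\beta-b_i).
\end{equation}
All terms are non-negative if $c_1(A)\geq0$. So the rational polyhedral cone
\[\cQ:=\{\omega\text{ reduced}\,|\,c_1(\omega)\geq0\}\]
lies in $\cL$. It is the closure of $\cP^{c_1>0}$, as one sees by adding small multiples of $(1;\delta^n)$ with $\delta>0$ small.

In coordinates,
\begin{equation}\label{eq:index}
\ind(A)=a(a+3)-\sum_i b_i(b_i+1).
\end{equation}
Thus the index of an integral class is even, and
\begin{equation}\label{eq:gap}
\ind(A)>0\quad\Longrightarrow\quad a\geq1\ \text{ or }\ a\leq-4.
\end{equation}
Deleting entries of an integral class never lowers its index. Therefore $f_k(\omega)$ is unchanged when zero entries are appended to $\omega$, and we may let $A$ in \eqref{eq:def} range over $\Lambda_\infty:=\bigcup_n\Lambda_n$. The cones $\overline{\cC}$ and $\overline{\cP}$ of $X_n$ are contained in those of $X_{n+1}$.

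If $T$ is a set of minimizers on $S$, it is also one on $\overline S$, because the inequalities $\omega\cdot B\geq\min_{A\in T}\omega\cdot A$ for $B\in U_k$ are closed conditions.

\subsection{Characteristic vectors}

Put $q:=8k+9-n$. The class $\xi=2A-K$ satisfies $\xi^2=4\ind(A)+9-n$ and $\xi\cdot H=2a+3$. By \eqref{eq:gap}, the map $A\mapsto\xi$ is a bijection from $U_k$ onto
\[V_k:=\{\xi\in K+2\Lambda\,|\,\xi^2\geq q,\ \xi\cdot H>0\}.\]
We will mostly work with
\[g_k(\omega):=2f_k(\omega)-K\cdot\omega=\inf_{\xi\in V_k}\omega\cdot\xi,\]
and we also call the corresponding elements of $V_k$ minimizers. The threshold in theorem \ref{thm:A} is the condition $q>0$, which places $V_k$ in the interior of $\cL$.

\begin{lemma}\label{lem:local}
(1) For each $v\in\cL$, the pairing with $v$ is bounded below on $V_k$ and on $\cE$.

(2) If $\omega_0\in\overline{\cC}$ satisfies $\omega_0^2>0$ or $g_k(\omega_0)<0$, then $f_k$ is tropical on a neighborhood of $\omega_0$ in $\overline{\cC}$.
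\end{lemma}

\begin{proof}
Let $v=(v_0;\vec v)\in\cL$, and let $\xi=(\xi_0;\vec\xi)$ satisfy $\xi_0\geq0$ and $\xi^2\geq q$. The Cauchy--Schwarz inequality gives
\[v\cdot\xi\geq(v_0-|\vec v|)\xi_0-|\vec v|\Big(\sqrt{\xi_0^2+|q|}-\xi_0\Big).\]
The last bracket is bounded, and it tends to $0$ as $\xi_0\to\infty$. This proves (1), with $q$ replaced by $-1$ for $\cE$.

If $\omega_0^2>0$, then $\omega\cdot\xi\to\infty$ as $\xi_0\to\infty$, uniformly for $\omega$ near $\omega_0$. If $g_k(\omega_0)<0$, then one fixed element of $V_k$ has pairing at most $-\delta<0$ with all $\omega$ near $\omega_0$, while $\omega\cdot\xi>-\delta$ for all large $\xi_0$. In both cases only the finitely many $\xi\in V_k$ with bounded $\xi_0$ matter.
\end{proof}

This already answers \cite[question 4.20]{LN}.

\begin{corollary}
Let $\omega\in\cC$, with no condition on $c_1(\omega)$, and let $\omega_\varepsilon$ be its blowup of size $\varepsilon$. Then $f_k(\omega_\varepsilon)\to f_k(\omega)$ as $\varepsilon\to0$.
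\end{corollary}

\begin{proof}
Apply lemma \ref{lem:local}(2) on $X_{n+1}$ at $\omega$, with a zero entry appended.
\end{proof}

The remaining points of $\overline{\cC}$ are null. Irrational and rational null rays behave differently.

\begin{lemma}\label{lem:irrational}
If $\omega\in\overline{\cC}$ is null and its ray contains no non-zero integral class, then $g_k(\omega)\leq0$.
\end{lemma}

\begin{proof}
Let $W$ be the smallest rational subspace containing $\omega$. The form on $\omega^\perp$ is negative semidefinite with kernel $\RR\omega$. If $W\subseteq\omega^\perp$, the radical of $W$ would be $\RR\omega$, and this line would be rational. So $W\not\subseteq\omega^\perp$, and for any $\varepsilon>0$ there is $p\in K+W$ with $p\cdot\omega=\varepsilon$.

By Kronecker's theorem, every half-line $\{t\omega\,|\,t\geq t_0\}$ is dense in the torus $W/(W\cap2\Lambda)$. Hence there are classes
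\[\xi_j=p+t_j\omega+o(1)\in K+2\Lambda,\qquad t_j\to\infty.\]
They satisfy $\xi_j\cdot\omega\to\varepsilon$, $\xi_j\cdot H\to\infty$ and $\xi_j^2=2t_j(\varepsilon+o(1))+O(1)\to\infty$. So $\xi_j\in V_k$ for large $j$, and $g_k(\omega)\leq\varepsilon$.
\end{proof}

Now let $F\in\cL$ be an integral null class. Choose a rational null class $F'\in\cL$ with $F\cdot F'=1$; a suitable combination of $H$ and $F$ will do. The rational subspace $N=\{F,F'\}^\perp$ is negative definite, and we give it the norm $|z|^2=-z^2$. Every class has {\bf coordinates at $F$}:
\[v=\alpha F+uF'+z,\qquad u=v\cdot F,\quad z\in N,\quad v^2=2\alpha u-|z|^2.\]
A class $\omega\in\cL$ not proportional to $F$ can be scaled so that $\omega\cdot F=1$. It then has the form
\begin{equation}\label{eq:omega}
\omega=\tfrac12(|y|^2+\omega^2)F+F'+y,\qquad y\in N,
\end{equation}
and its ray tends to that of $F$ exactly when $|y|^2+\omega^2\to\infty$. For $\xi=\alpha F+uF'+z$ with $u>0$, a direct computation gives
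\begin{equation}\label{eq:pair}
\omega\cdot\xi=\frac{\xi^2+|z-uy|^2}{2u}+\frac u2\,\omega^2.
\end{equation}
We call a subset of $\cL$ {\bf narrow at $F$} if it satisfies $|z|\leq Cu$ for some constant $C$, that is, if $y$ is bounded on it.

\begin{lemma}\label{lem:narrow}
(1) Every polyhedral cone in $\cL$ is narrow at $F$.

(2) If $S\subseteq\cL$ is narrow at $F$, then the part of $S$ in some conical neighborhood of $F$ lies in a rational polyhedral cone contained in $\cL$.
\end{lemma}

\begin{proof}
(1) Each generator either has $u>0$ or is a multiple of $F$, so the generators satisfy a common inequality $|z|\leq Cu$. This inequality is convex.

(2) Choose a rational polytope $Y\subset N$ containing the ball of radius $C$, and an integer $M\geq\max_Y|y|^2/2$. Consider the cone spanned by $F$ and the classes $MF+F'+y$, for $y$ a vertex of $Y$. It lies in $\cL$ and contains every class of $\cL$ with $|z|\leq Cu$ and $\alpha\geq Mu$. The last inequality holds near $F$.
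\end{proof}

\section{Tropical property without $c_1$-positivity}

\subsection{Finiteness}

We use Dickson's lemma: every subset of $\ZZ_{\geq0}^d$ has a finite subset such that each of its elements dominates, coordinatewise, a member of that finite subset.

\begin{prop}\label{prop:dickson}
Let $\Pi\subseteq\cL$ be a rational polyhedral cone. Then $\Pi\cap\overline{\cC}$ is a rational polyhedral cone, and every $f_k$ is tropical on it.
\end{prop}

\begin{proof}
Let $v_1,\dots,v_d$ be integral generators of $\Pi$. By lemma \ref{lem:local}(1), the vectors $(v_1\cdot\xi,\dots,v_d\cdot\xi)$ with $\xi\in V_k$ lie in a translate of $\ZZ_{\geq0}^d$. Dickson's lemma gives a finite set $T\subset V_k$ such that for each $\xi\in V_k$ some $\xi'\in T$ has $v_j\cdot\xi'\leq v_j\cdot\xi$ for all $j$. Then $\omega\cdot\xi'\leq\omega\cdot\xi$ on $\Pi$, so $T$ is a set of minimizers. The same argument applied to $\cE$ shows that finitely many of the inequalities $\omega\cdot E\geq0$ cut $\Pi\cap\overline{\cC}$ out of $\Pi$.
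\end{proof}

Taking $\Pi=\cQ$ recovers the theorem of \cite{LN} on the $c_1$-positive cone.

\subsection{The converse}

\begin{prop}\label{prop:converse}
If $8k>n-9$ and $f_k$ is tropical on $S\subseteq\overline{\cC}$, then $S$ lies in a rational polyhedral cone contained in $\overline{\cC}$.
\end{prop}

\begin{proof}
The set $S$ is covered by finitely many of the closed cones
\[D_\xi:=\{\omega\in\overline{\cC}\,|\,\omega\cdot\xi=g_k(\omega)\},\qquad\xi\in V_k.\]
We claim that near each of its rays, $D_\xi$ lies in a rational polyhedral cone contained in $\cL$. Granting this, compactness of the section $\omega\cdot H=1$ covers $S$ by finitely many such cones. Their sum is a rational polyhedral cone $\Pi\subseteq\cL$, and $\Pi\cap\overline{\cC}$ is the required cone by proposition \ref{prop:dickson}.

The claim is clear at a ray of positive square. Let $F\in D_\xi$ be null. Since $\xi^2\geq q>0$, we have $g_k(F)=F\cdot\xi>0$. By lemma \ref{lem:irrational} we may take $F$ to be integral. Let $\eta$ run through a basis of the lattice $N\cap\Lambda$. We have
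\[(\xi\pm2\eta+2MF)^2=(\xi\pm2\eta)^2+4M\,\xi\cdot F,\]
so all the classes $\xi\pm2\eta+2MF$ belong to $V_k$ for a large integer $M$. Comparing them with $\xi$ gives $|\omega\cdot\eta|\leq M\,\omega\cdot F$ on $D_\xi$. Thus $D_\xi$ is narrow at $F$, and lemma \ref{lem:narrow}(2) proves the claim.
\end{proof}

\begin{prop}\label{prop:threshold}
If $8k\leq n-9$, then $f_k$ is given by a single class on some set $S\subset\overline{\cP}$ which lies in no polyhedral cone contained in $\cL$.
\end{prop}

\begin{proof}
By appending zeros, it suffices to treat $n=8k+9$, where $q=0$. The class $(k;k)\in U_k$ corresponds to $F=(2k+3;2k+1,1^{n-1})\in V_k$, which is reduced, primitive and null. Put
\[S:=\{\omega\in\overline{\cP}\,|\,\omega^2\geq2(\omega\cdot F)^2\}.\]
Let $\omega\in S$ be scaled so that $\omega\cdot F=1$. A class $\xi\in V_k$ is either a positive integer multiple of $F$ or has $u\geq1$. In the second case \eqref{eq:pair} gives $\omega\cdot\xi\geq\omega^2/2\geq1$. Hence $g_k(\omega)=\omega\cdot F$ on $S$.

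Since $K\cdot F=4k$, the reduced class $v=4kH-(2k+3)K$ is orthogonal to $F$. It is not a multiple of $F$, so its $N$-component is non-zero. For each $j>0$, the class $H+jv+MF$ lies in $S$ when $M$ is large. Its coordinate $u$ is constant, while its coordinate $z$ is unbounded as $j\to\infty$. So $S$ is not narrow at $F$, and lemma \ref{lem:narrow}(1) applies.
\end{proof}

This completes the proof of theorem \ref{thm:A}. The next corollary confirms, for every $k$, the failures anticipated in \cite[remark 4.10]{LN}.

\begin{corollary}\label{cor:cones}
For each $k\geq1$, the capacity $f_k$ is tropical on $\cP$ if and only if $n\leq9$, and on $\cC$ if and only if $n\leq8$. For $n\geq10$ it is not tropical on $\{\omega\in\cP\,|\,c_1(\omega)>-\varepsilon\,\omega\cdot H\}$ for any $\varepsilon>0$.
\end{corollary}

\begin{proof}
The positive statements are \cite[theorem 4.3]{LN}. For the negative ones we pass to closures and restrict to $X_{10}$ or $X_9$, where proposition \ref{prop:converse} applies to every $k$.

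On $X_{10}$, the closure of the last region contains the null classes $(3;1^8,\cos\theta,\sin\theta)$ for all small $\theta>0$. These span infinitely many null rays, so they lie in no polyhedral cone in $\cL$.

On $X_9$, the class $F=-K$ is null and $F\cdot E=1$ for all $E\in\cE$. For each $j$, the class $H+j(E_1-E_2)+MF$ lies in $\cL$ for large $M$. By lemma \ref{lem:local}(1), it lies in $\overline{\cC}$ after $M$ is increased further. Letting $j\to\infty$ shows that $\overline{\cC}$ is not narrow at $F$.
\end{proof}

\subsection{A criterion for every $k$}

\begin{prop}\label{prop:smallk}
Let $\Sigma$ be a rational polyhedral cone such that $S:=\Sigma\cap\cL$ lies in $\overline{\cC}$. Suppose that $S$ contains a class $\omega_1$ with $\omega_1^2>0$ and $c_1(\omega_1)>0$. Then $f_k$ is tropical on $S$ if and only if $S_+:=\{\omega\in S\,|\,g_k(\omega)\geq0\}$ is a rational polyhedral cone.
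\end{prop}

\begin{proof}
Note that $g_k(\omega_1)=2f_k(\omega_1)+c_1(\omega_1)>0$.

Suppose first that $T\subset V_k$ is a set of minimizers on $S$. Let $\Sigma'$ be the rational polyhedral cone cut out of $\Sigma$ by the inequalities $\omega\cdot\xi\geq0$ for $\xi\in T$. Then $S_+=\Sigma'\cap\cL$, and we are done if $\Sigma'\subseteq\cL$.

Otherwise, the relative interior of $\Sigma'$ meets both the interior and the complement of $\cL$, so it meets $\partial\cL$. Each $\xi\in T$ is positive at $\omega_1$, hence on this relative interior. By lemma \ref{lem:irrational}, all rays of $\partial\cL$ in the relative interior are rational. They form a non-empty open subset of the sphere of forward null rays in the span of $\Sigma'$, which has dimension $\dim\Sigma'-2$. Since there are only countably many rational rays, $\dim\Sigma'=2$. Each edge of $S_+$ is then either an edge of $\Sigma'$ or one of these rational rays, so $S_+$ is rational polyhedral.

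Conversely, suppose that $S_+$ is rational polyhedral. If $q>0$, then $S=S_+$ and proposition \ref{prop:dickson} applies. So let $q\leq0$. By compactness it suffices to show that $f_k$ is tropical on $S$ near each ray. By lemma \ref{lem:local}(2), we need only consider a null ray of $S_+$. It is spanned by an integral class $F$. Use coordinates at $F$, and scale $\omega$ as in \eqref{eq:omega}.

Every $\xi\in V_k$ has $u\geq g_k(F)\geq0$. If $u\geq1$, then \eqref{eq:pair} gives
\begin{equation}\label{eq:horo}
\omega\cdot\xi\geq\tfrac12(q+\omega^2).
\end{equation}
If $u=0$, then $|z|^2\leq-q$, which leaves finitely many possibilities for $z$. For each of them, the possible values of $\alpha$ are discrete, and they are bounded below because $\xi\cdot H>0$. So the infimum of $\omega\cdot\xi$ over the classes with $u=0$ is
\[h(y)=\min_{1\leq i\leq d}(\alpha_i+z_i\cdot y),\]
attained among finitely many classes $\xi_1,\dots,\xi_d$. We set $h=\infty$ if there are none.

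Let $Y\subseteq N$ be the polyhedron of those $y$ for which $\alpha F+F'+y\in\Sigma$ for some $\alpha$. Since $F\in\Sigma$, this then holds for all larger $\alpha$. If $y\in Y$ and $h(y)\geq0$, then \eqref{eq:horo} shows that $\alpha F+F'+y\in S_+$ for large $\alpha$. As $S_+$ is narrow at $F$, the polyhedron $Y\cap\{h\geq0\}$ is bounded. It is non-empty because of $\omega_1$.

If $Y$ is bounded, then $S$ is narrow at $F$, and we conclude by lemma \ref{lem:narrow}(2) and proposition \ref{prop:dickson}. Otherwise $d\geq1$. The polyhedron $Y\cap\{h\geq q/2\}$ has the same recession cone as $Y\cap\{h\geq0\}$, so it is bounded too. Hence $h(y)\leq\frac12(q+\omega^2)$ whenever $y\in Y$ and $|y|^2+\omega^2$ is large. By \eqref{eq:horo}, the classes $\xi_1,\dots,\xi_d$ form a set of minimizers on $S$ near $F$.
\end{proof}

\begin{example}
Choose $d\geq1$ with $d(d+3)\geq2k$, and let $S\subset\overline{\cP}$ be defined by $(2d+4)x_1\leq x_0$. A null class in $S$ with $x_0=1$ has $\sum x_i\geq(2d+4)\sum x_i^2=2d+4$. Testing on $dH\in U_k$ gives $g_k\leq2d+3-\sum x_i<0$ there. By lemma \ref{lem:local}(2), $f_k$ is tropical on $S$ for every $n$. When $n>(2d+4)^2$, this region contains a continuum of null rays, so the capacities of large index are not tropical on it.
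\end{example}

\section{The minimizers over the $c_1$-positive cone}

In this section we work in $\Lambda_\infty$. The extra exceptional classes allow us to make the index exactly $2k$ without increasing the area.

\subsection{Reduction to a finite list}

\begin{prop}\label{prop:reduce}
Let $\omega\in\cQ$ and $B\in U_k$. Then some $A\in\cM_k$ satisfies $0\leq\omega\cdot A\leq\omega\cdot B$. Consequently $f_k(\omega)=\inf_{A\in\cM_k}\omega\cdot A$.
\end{prop}

\begin{proof}
Among the $A\in\Lambda_\infty$ with $a>0$, $\ind(A)\geq2k$ and $\omega\cdot A\leq\omega\cdot B$, choose one with $a$ minimal. Replace each negative $b_i$ by $0$. Append entries equal to $1$ until the index is $2k$, and then sort the $b_i$ in decreasing order. None of these steps changes $a$ or increases $\omega\cdot A$.

Let $R=H-E_1-E_2-E_3$, and take $n'\geq\max\{n,\ell(A)\}$. Then $\omega\cdot R\geq0$ and $\omega\cdot K_{n'}\leq0$, and
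\[\ind(A-R)=2k-2-2A\cdot R,\qquad\ind(A+K_{n'})=2k-2c_1(A).\]
If $A\cdot R<0$ or $c_1(A)\leq0$, then $A-R$ or $A+K_{n'}$ has index at least $2k$ and no larger area. Its $H$-coefficient is smaller than $a$ and at least $-2$, hence positive by \eqref{eq:gap}. This contradicts the choice of $A$. So $A\in\cM_k$. Finally, $\omega\cdot A\geq0$ because both classes lie in $\cL$, by \eqref{eq:identity}.
\end{proof}

For $A\in\cM_k$ write $e=c_1(A)\geq1$. Since $A^2=2k-e$, identity \eqref{eq:identity} becomes
\begin{equation}\label{eq:2k}
2k=(\beta+1)e+as+p_1(a-b_1)+p_2(a-b_2)+\sum_{i\geq4}b_i(\beta-b_i).
\end{equation}
The lists in the introduction are obtained by solving this equation.

\begin{prop}\label{prop:bounds}
Every $A\in\cM_k$ has $a\leq3k$ and $\ell(A)\leq2k+6$. Equality holds for $(3k;k^8,k-1)\in\cM_k$ and $(k+2;k,1^{2k+5})\in\cM_k$, respectively.
\end{prop}

\begin{proof}
If $\beta=0$, then $2k\geq e\geq2a$. If $s\geq1$, then $2k\geq a$. So assume $\beta\geq1$ and $s=0$. Then $a=3\beta+p$, where $p=p_1+p_2$.

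If $p\geq1$, we use $a-b_1\geq2\beta$ and $a-b_2\geq2\beta$ in \eqref{eq:2k}. This gives $k\geq\beta p+1\geq\beta+p$, so $a\leq3k$.

If $p=0$, we must show that $k\geq\beta$. This is clear from \eqref{eq:2k} if $e\geq2$ or $\beta=1$. Otherwise $e=1$ and $\sum_{i\geq4}b_i=6\beta-1$, so some $b_i$ lies strictly between $0$ and $\beta$. Then \eqref{eq:2k} gives $2k\geq(\beta+1)+(\beta-1)$.

For the length we may assume $\ell=\ell(A)\geq9$. The class $A+K_\ell$ is reduced and has Chern number $e+\ell-9>0$. By \eqref{eq:identity},
\[0\leq(A+K_\ell)^2=2k-3e+9-\ell,\]
so $\ell\leq2k+6$. The two examples are reduced, with $e=1$ and square $2k-1$.
\end{proof}

\subsection{No class is redundant}

The key point is that each $A\in\cM_k$ computes the capacity of the class $\omega=A$.

\begin{lemma}\label{lem:self}
For all $A,B\in\cM_k$ we have $A\cdot B\geq A^2$.
\end{lemma}

\begin{proof}
Work in some $\Lambda_n$ containing both classes, so that $A,B\in\cQ$. Put $D=B-A$ and suppose that $A\cdot D=-j<0$. From
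\[\ind(B)=\ind(A)+\ind(D)+2A\cdot D\]
we get $\ind(D)=2j$. If $D\cdot H>0$, then $D\in U_j$, and proposition \ref{prop:reduce} with $\omega=A$ gives $A\cdot D\geq0$, a contradiction.

So $D\cdot H\leq-4$ by \eqref{eq:gap}. The class $D'=K-D$ has the same index as $D$ and has $D'\cdot H>0$, so $D'\in U_j$. Proposition \ref{prop:reduce} with $\omega=B$ gives $B\cdot D'\geq0$. Since $A+K=B+D'$, we obtain
\[2k-2c_1(A)=\ind(A+K)=2k+2j+2B\cdot D'>2k.\]
This contradicts $c_1(A)>0$.
\end{proof}

\begin{prop}\label{prop:essential}
Let $A\in\cM_k$ and $n\geq\ell(A)$. Then $f_k(\omega)=\omega\cdot A$ on a non-empty open subset of $\cP^{c_1>0}$. Hence $A$ belongs to every set of minimizers on $\cP^{c_1>0}$.
\end{prop}

\begin{proof}
Put $\ell=\ell(A)$ and $\xi=2A-K_\ell$. This class is reduced, and $\xi^2=8k+9-\ell>0$ by proposition \ref{prop:bounds}.

Let $B\in\cM_k$, let $B'\in\Lambda_\ell$ be its truncation, and put $\xi'=2B'-K_\ell$. Then $\xi'\in\cL$ and $\xi'^2\geq\xi^2$. So $\xi\cdot\xi'\geq\xi^2$, with equality only if $\xi'=\xi$. In that case $B'=A$, and $\ind(B)=\ind(A)$ forces $B=A$. Therefore
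\[\xi\cdot B>\xi\cdot A\qquad\text{for all }B\in\cM_k\setminus\{A\}.\]
Together with lemma \ref{lem:self}, this shows that $A$ is the unique minimizer in $\cM_k$ for the class $A+t\xi$, for every $t>0$. For small $t$ this class lies in $\cQ$. Since $\cM_k$ is finite, $A$ remains the minimizer at all nearby classes, and these include an open subset of $\cP^{c_1>0}$.

Any finite set of minimizers contains a class which agrees with $A$ on a smaller open set. That class is $A$.
\end{proof}

This proves theorem \ref{thm:C}. It also gives
\begin{equation}\label{eq:sandwich}
\#\{A\in\cM_k\,|\,\ell(A)\leq n\}\ \leq\ m(n,k)\ \leq\ \#\{\text{truncations to }\Lambda_n\text{ of classes in }\cM_k\}.
\end{equation}

\begin{rmk}
Suppose that $(X_n,\omega)$ is toric, with $\omega$ reduced and with moment polygon $\Omega$. By \cite[proposition 1.6]{LN}, $f_k(\omega)$ is the $k$-th ECH capacity of the convex toric domain $X_\Omega$. So $c_k^{\rm ECH}(X_\Omega)=\min_{A\in\cM_k}\omega\cdot A$. This involves only the area of $H$ and the $2k+6$ largest blowup sizes, however many edges $\Omega$ has.
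\end{rmk}

\section{The number of minimizers}

\subsection{A fixed manifold}

We use two theorems from the geometry of numbers.
\begin{itemize}
\item (Andrews \cite{And}) A lattice polytope in $\RR^d$ of volume $V>0$ has at most $C_dV^{(d-1)/(d+1)}$ vertices.
\item (Flatness, see \cite{KL}) If a convex body in $\RR^d$ contains no point of $\ZZ^d$, then some non-zero integral linear form varies by at most $C_d$ on it.
\end{itemize}
Andrews' bound, with $V$ the volume of a convex body, applies to any set of lattice points in convex position in that body, provided the body contains a $d$-dimensional lattice simplex. Indeed, if their convex hull has lower dimension, we can take successive pyramids over it with apexes among the vertices of the simplex.

\begin{prop}\label{prop:fixedn}
Let $\Pi\subseteq\overline{\cC}$ be a rational polyhedral cone with non-empty interior. For large $k$ we have $m_k(\Pi)\geq C^{-1}k^{\frac{n(n+1)}{2(n+2)}}$. If $n\geq2$, we also have $m_k(\Pi)\leq Ck^{\frac{n(n+1)}{2(n+2)}}$. Here $C$ depends only on $\Pi$.
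\end{prop}

\begin{proof}
We take $k$ large, so that $q>0$ and $q\asymp k$. Let $\|\cdot\|$ be the Euclidean norm. The constants $C,\delta>0$ may change from line to line.

{\it Upper bound.} After a barycentric subdivision, we may assume that $\Pi$ is simplicial and has at most one null generator. Let $T\subset V_k$ be a smallest set of minimizers. Each $\xi\in T$ is the unique minimizer in $T$ at some point of $\Pi$, hence at some interior point $\omega$. In particular $T$ is in convex position.

There is a class $\xi^*=2dH-K\in V_k$ with $\|\xi^*\|\leq C\sqrt k$. Each generator $v$ with $v^2>0$ satisfies $v\cdot\xi\geq\delta\|\xi\|$. If there is no null generator, then $\omega\cdot\xi\leq\omega\cdot\xi^*$ gives $\|\xi\|\leq C\sqrt k$, and Andrews' bound in dimension $n+1$ gives the result.

Suppose that there is an integral null generator $F$, and write $\xi=\alpha F+uF'+z$, with $u\geq1$. We bound the three coordinates in turn.
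\begin{itemize}
\item Every generator $v$ satisfies $v\cdot\xi\geq\delta u$. So $\omega\cdot\xi\leq\omega\cdot\xi^*$ gives $u\leq C\sqrt k$.
\item For $\eta\in N\cap2\Lambda$, the class
\[\xi'=\xi+u\eta-\big(\xi\cdot\eta+\tfrac12u\eta^2\big)F\]
lies in $K+2\Lambda$ and satisfies $\xi'^2=\xi^2$ and $\xi'\cdot F>0$. Hence $\xi'\in V_k$, and $\omega\cdot\xi'\geq\omega\cdot\xi$ reads
\[\xi\cdot\eta\leq u\Big(\frac{\omega\cdot\eta}{\omega\cdot F}-\frac{\eta^2}{2}\Big).\]
The cone $\Pi$ is narrow at $F$. Letting $\pm\eta$ run through a basis of $N\cap2\Lambda$, we obtain $|z|\leq Cu$.
\item The class $\xi-2F$ has smaller pairing with $\omega$, so it is not in $V_k$. It pairs positively with $F$, so this forces $\xi^2-4u<q$. Hence $0<2\alpha u=\xi^2+|z|^2\leq Ck$.
\end{itemize}
Therefore $T$ is covered by the convex bodies
\[\{|u|\leq C2^j,\ |z|\leq C2^j,\ |\alpha|\leq Ck2^{-j}\},\qquad1\leq2^j\leq\sqrt k.\]
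For large $C$ each contains a fixed lattice simplex. Their volumes are $O(k2^{j(n-1)})$. By Andrews' bound,
\[|T|\leq C\sum_j\big(k2^{j(n-1)}\big)^{\frac n{n+2}}.\]
For $n\geq2$ this sum is geometric and is at most $Ck^{\frac{n(n+1)}{2(n+2)}}$.

{\it Lower bound.} Fix a compact ball $\mathcal B\subset\Pi$ in the hyperbolic space $\{\omega\in\cL\,|\,\omega^2=1\}$. Put
\[r=\sqrt q,\qquad h=Mr^{-\frac n{n+2}},\qquad\rho=\sqrt{rh},\]
where $M$ is a constant to be chosen. As $k\to\infty$ we have $h\to0$ and $\rho\to\infty$. For $\omega\in\mathcal B$, consider the cylinder
\[Z_\omega:=\{t\omega+z\,|\,r+h/2\leq t\leq r+h,\ z\in\omega^\perp,\ -z^2\leq\rho^2\}.\]
Its points lie in $\cL$ and have square at least $q$. Call $\omega$ {\it good} if $Z_\omega$ meets $K+2\Lambda$. In that case $g_k(\omega)\leq r+h$.

Suppose that $\omega$ is not good. By flatness and the unimodularity of $\Lambda$, there is a non-zero $y\in\Lambda$ whose pairing varies by at most $C$ on $Z_\omega$. Write $y=\tau\omega+y'$ with $y'\in\omega^\perp$. Then $|\tau|\leq C/h$ and $\|y'\|\leq C/\rho$. For large $k$ it follows that $|\tau|\asymp\|y\|$. So $\|y\|\leq C/h$, and $\omega$ is within $C/(\rho\|y\|)$ of the line $\RR y$. Lines through the origin are uniformly transverse to $\mathcal B$. Hence the classes which are not good have measure at most
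\[C\sum_{0<\|y\|\leq C/h}(\rho\|y\|)^{-n}\leq C\rho^{-n}h^{-1}=CM^{-\frac{n+2}2},\]
with $C$ independent of $M$. We fix $M$ so that at least half of $\mathcal B$ is good.

If $\xi$ is a minimizer at a good $\omega$, then $\omega\cdot\xi/\sqrt{\xi^2}\leq1+h/r$. So $\omega$ lies within hyperbolic distance $\sqrt{2h/r}$ of $\xi/\sqrt{\xi^2}$. One class therefore serves a good set of measure at most $C(h/r)^{n/2}$, and
\[m_k(\Pi)\geq\delta(r/h)^{n/2}\asymp r^{\frac{n(n+1)}{n+2}}.\qedhere\]
\end{proof}

\subsection{Many blowups}

For a class $A=(a;b_1,b_2,\dots)$ put $w=a-b_1$. Expanding \eqref{eq:index} gives
\begin{align}
\ind(A)&=2a(w+1)-w(w-1)-\sum_{i\geq2}b_i(b_i+1)\label{eq:w1}\\
&=(w+1)c_1(A)-2w^2+\sum_{i\geq2}b_i(w-b_i).\label{eq:w2}
\end{align}
If $A$ is reduced, then $b_2\leq w$ and $b_i\leq w/2$ for $i\geq3$. The only class in $\cM_k$ with $w=0$ is $(k;k)$.

\begin{lemma}\label{lem:small}
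If $A\in\cM_k$ and $w\geq1$, then
\[\sum_{i\geq3}b_i(w-b_i)\leq2k+2w^2\qquad\text{and}\qquad\sum_{i\geq4}\min\{b_i,\beta-b_i\}\leq\frac{20k}w.\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:w2}. If $\beta\geq w/4$, the second follows from \eqref{eq:2k}, because $b(\beta-b)\geq\frac\beta2\min\{b,\beta-b\}$. If $\beta<w/4$, then $p_2+s=w-2\beta>w/2$, and \eqref{eq:2k} gives $2k\geq w(p_2+s)>w^2/2$. The first inequality then yields $\frac w2\sum_{i\geq3}b_i\leq10k$.
\end{proof}

We will use the following encoding. A class in $\cM_k$, or a truncation of one, is determined by
\begin{itemize}
\item the numbers $a,b_1,b_2,\beta$ and the multiplicity of $\beta$, for which proposition \ref{prop:bounds} leaves $k^{O(1)}$ choices;
\item two partitions, one formed by the $b_i\leq\beta/2$, and the other by the numbers $\beta-b_i$ with $\beta/2<b_i<\beta$, where $i\geq4$.
\end{itemize}
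The two partitions have total size at most $20k/w$. In the other direction, the next lemma produces classes from partitions.

\begin{lemma}\label{lem:construct}
Let $w\geq8$ and $k\geq2w(w+1)$. Distinct multisets of integers $b\in(\sqrt{2w},w/2]$ with $\sum b(w-b)\leq2k$ give rise to distinct classes in $\cM_k$. A multiset with $j$ elements gives a class of length at most $j+4$.
\end{lemma}

\begin{proof}
List the multiset as $b_2\geq b_3\geq\cdots$, and consider $(a;a-w,b_2,b_3,\dots)$ with the least integer $a$ for which the index is at least $2k$. By \eqref{eq:w1}, the index is $2k+2t$ with $0\leq t\leq w$, and $a\geq k/(w+1)\geq2w$.

By Gauss' theorem, $t$ is a sum of three triangular numbers $b(b+1)/2$, where $0\leq b\leq\sqrt{2w}$. Append these three values of $b$ in decreasing order. The resulting class $A$ is reduced and has index $2k$. By \eqref{eq:w2},
\[(w+1)c_1(A)\geq2w^2-3w\sqrt{2w}>0.\]
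So $A\in\cM_k$. The multiset is recovered as the entries $b_i>\sqrt{2w}$ with $i\geq2$.
\end{proof}

The function $\phi$ is smooth, positive and decreasing. It is $O(\log(1/\lambda))$ as $\lambda\to0$ and $O(1/\lambda)$ as $\lambda\to\infty$. So the maximum defining $\gamma$ exists, and $\lambda/\phi(\lambda)$ takes every positive value.

\begin{prop}\label{prop:largen}
We have $\log|\cM_k|\sim\gamma k^{1/3}$. If $n/k^{1/3}\to\infty$, then also $\log m(n,k)\sim\gamma k^{1/3}$.
\end{prop}

\begin{proof}
By \eqref{eq:sandwich}, it suffices to bound $|\cM_k|$ from above, and to bound from below the number of its classes of length at most $n$.

{\it Upper bound.} An integer $j$ has $\exp(O(\sqrt j))$ partitions. By the encoding above, there are only $\exp(O(k^{3/10}))$ classes with $w>k^{2/5}$.

Now fix $a,b_1,b_2$ with $1\leq w\leq k^{2/5}$, and put $L=2k+2k^{4/5}$. The remaining entries form a multiset in $[1,w/2]$ with $\sum b(w-b)\leq L$. For any $\lambda>0$, the number of such multisets is at most
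\[e^{\lambda L/w^2}\prod_{1\leq b\leq w/2}\big(1-e^{-\lambda b(w-b)/w^2}\big)^{-1}\leq\exp\big(\lambda L/w^2+w\phi(\lambda)\big),\]
since the integrand $-\log(1-e^{-\lambda x(1-x)})$ decreases on $(0,1/2]$. Choose $\lambda$ with $2\lambda L=w^3\phi(\lambda)$. The exponent becomes
\[\tfrac32w\phi(\lambda)=\tfrac32\big(2L\lambda\phi(\lambda)^2\big)^{1/3}\leq(\gamma+o(1))k^{1/3},\]
uniformly in $w$. There are $k^{O(1)}$ choices of $a,b_1,b_2$, so the upper bound follows.

{\it Lower bound.} Let $\lambda$ maximize $\lambda\phi(\lambda)^2$, so that $-\phi'(\lambda)=\phi(\lambda)/(2\lambda)$. Put
\[w=\big\lfloor(4k\lambda/\phi(\lambda))^{1/3}\big\rfloor,\qquad\tau=\lambda/w^2,\qquad\sigma_b=b(w-b).\]
Fix a small $\varepsilon>0$, and let $\phi_\varepsilon$ be the integral defining $\phi$, restricted to $[\varepsilon,1/2]$. Then $\theta_\varepsilon:=\phi_\varepsilon'(\lambda)/\phi'(\lambda)$ is less than $1$, and it tends to $1$ as $\varepsilon\to0$.

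Choose a random multiset of integers in $[\varepsilon w,w/2]$ as follows. The multiplicities are independent, and $b$ has multiplicity $j$ with probability $(1-e^{-\tau\sigma_b})e^{-j\tau\sigma_b}$. Let $\Xi$ be the sum of the $\sigma_b$ over the multiset. A given multiset has probability $e^{-\tau\Xi}/Z$, where $Z=\prod_b(1-e^{-\tau\sigma_b})^{-1}$. Convergence of Riemann sums gives
\[\log Z=w(\phi_\varepsilon(\lambda)+o(1)),\qquad\mathbb E\,\Xi=\sum_b\frac{\sigma_b}{e^{\tau\sigma_b}-1}=2k(\theta_\varepsilon+o(1)).\]
Each $b$ contributes $\sigma_b^2e^{\tau\sigma_b}(e^{\tau\sigma_b}-1)^{-2}\leq\tau^{-2}$ to the variance of $\Xi$, which is therefore $O(k^{5/3})$. By Chebyshev's inequality, $\Xi=2k(\theta_\varepsilon+o(1))\leq2k$ with probability at least $1/2$. Hence the number of multisets with $\Xi\leq2k$ is at least
\[\exp\big(w\phi_\varepsilon(\lambda)+2k\tau\theta_\varepsilon+o(k^{1/3})\big).\]
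Each has at most $4k/(\varepsilon w^2)=O_\varepsilon(k^{1/3})$ elements. For large $k$, lemma \ref{lem:construct} turns them into distinct classes in $\cM_k$ of length at most $n$. Finally let $\varepsilon\to0$, and note that $w\phi(\lambda)+2k\tau\sim\frac32w\phi(\lambda)\sim\gamma k^{1/3}$.
\end{proof}

\begin{prop}\label{prop:uniform}
For all large $k$ and all $n\geq1$, we have $\log m(n,k)\asymp\nu\log(2+k/\nu^3)$ with absolute constants, where $\nu=\min\{n,k^{1/3}\}$.
\end{prop}

\begin{proof}
For $n\geq k^{1/3}$ the upper bound follows from proposition \ref{prop:largen}. Let $n\leq k^{1/3}$. The two partitions encoding a truncation to $\Lambda_n$ have at most $n$ parts each, and their size is at most $\min\{20k/w,nw\}\leq5\sqrt{kn}$. Put $J=\lceil5\sqrt{kn}\rceil$. Adding $(n-1,\dots,1,0)$ to such a partition makes its $n$ parts distinct. So the number of these partitions is at most
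\[\frac1{n!}\binom{J+n^2+n}{n}\leq\Big(C+C\sqrt{k/n^3}\Big)^n.\]
Since $\log k=O(n\log(2+k/n^3))$, the upper bound follows from \eqref{eq:sandwich}.

For $n\leq4$ the lower bound follows from proposition \ref{prop:fixedn}. For $5\leq n\leq k^{1/3}/100$, take $w=\lfloor\sqrt{k/n}\rfloor$. Lemma \ref{lem:construct} applies to every multiset of $n-4$ integers in $[w/4,w/2]$. This gives at least
\[\Big(\frac w{5n}\Big)^{n-4}\geq\Big(\frac k{n^3}\Big)^{(n-4)/3}\]
classes in $\cM_k$ of length at most $n$. For larger $n$, use the classes just constructed for $\lfloor k^{1/3}/100\rfloor$.
\end{proof}

\subsection{Comparison with earlier work}\label{section:comparison}

The closest result is \cite[theorem 4.3]{LN}. Subtracting $H-E_1-E_2-E_3$ and adding $K$, as we do in proposition \ref{prop:reduce}, are the moves of \cite[lemma 4.6]{LN}. What makes the list uniform in $n$ is to combine them with the normalization $\ind=2k$ in $\Lambda_\infty$. The Cremona invariance of ECH capacities of convex toric domains is treated in \cite{CMM}. The recent paper \cite{Bei} studies finiteness and Weyl laws for related capacities of closed manifolds with a fixed symplectic form.

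Local finiteness at classes of positive square, the first case of lemma \ref{lem:local}(2), is the counterpart of \cite[proposition 3.1]{Wor}. When $q>0$, the set $V_k$ is invariant under all isometries of $\Lambda$ preserving $\cL$. In that range, propositions \ref{prop:dickson} and \ref{prop:converse} are closely related to the reduction theory of invariant kernels and their piecewise linear support functions, for which see \cite[section 4]{Loo}. We have given direct proofs. For $q<0$ the set $V_k$ leaves $\cL$, and propositions \ref{prop:threshold} and \ref{prop:smallk} describe what changes once $q\leq0$.

The exponent in proposition \ref{prop:fixedn} is the one found by B\'ar\'any and Larman \cite{BL} for the integer hull of a ball of radius $\sqrt k$ in $\RR^{n+1}$, and our lower bound adapts their use of flatness. Covering by dyadic boxes was used for the plane hyperbola in \cite{ABCS}. For $n=1$ our proof gives $k^{1/3}\ll m(1,k)\ll k^{1/3}\log k$. In the closely related problem of the hyperbola $xy\geq N$, the logarithm is known to be necessary \cite{BB}. The growth of $\log|\cM_k|$ parallels Arnold's count of lattice polygons of given area \cite{Arn,BV}, and the model with independent multiplicities is standard for partitions \cite{Fri}.

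Two points are left open. For a single $k$ with $8k\leq n-9$, we classify only the regions of proposition \ref{prop:smallk}, and not arbitrary subsets of $\overline{\cC}$. For $n<2k+6$, we do not determine which truncations of the classes of length greater than $n$ are needed.

\end{document}
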